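\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\mX}{\mathbb{X}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\erf}{\operatorname{erf}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\epsilon}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{Universality of the phase transition\\ in high-dimensional Wishart matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\mX\in\R^{n\times d}$ have i.i.d.\ standardized entries whose law has a nonzero absolutely continuous part. We give a necessary and sufficient tail condition for the off-diagonal part of $\mX\mX^\top/\sqrt d$ to be asymptotically Gaussian in total variation whenever $d\gg n^3$. A finite moment of order $10/3$ suffices, and no lower moment does. With this moment the distance is $\erf(\sqrt{n^3/(48d)})+o(1)$, uniformly in $d$. With a finite fourth moment, the matrix is within $O(n/\sqrt d)$ of its counterpart with Gaussian entries, so universality already holds for $d\gg n^2$. The proof combines a chain rule for the Hellinger distance, a triangular reference model, and a second moment computation for complex Laplace transforms.
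\end{abstract}

\section{Introduction}
Fix a law $\mu$ on $\R$ with mean $0$ and variance $1$, and let $\mX$ be an $n\times d$ matrix with independent entries of law $\mu$. The off-diagonal entries of $\mX\mX^\top/\sqrt d$ are the normalized sample covariances of $n$ variables observed $d$ times. Thresholding them gives a random geometric graph with latent dimension $d$. We write $\cW_{n,d}(\mu)$ for their joint law, $\cG_n$ for the law of $\binom n2$ independent standard Gaussians, and $\gamma$ for the standard Gaussian law on $\R$.

Bubeck and Ganguly \cite{BG} proved that $\TV(\cW_{n,d}(\mu),\cG_n)\to0$ if $\mu$ is log-concave and $d\gg n^3\log^2d$. We remove the logarithm, replace log-concavity by the exact tail condition, and compute the distance throughout the transition. We also show that the law of the entries is forgotten long before the matrix becomes Gaussian.

\subsection{Main result}
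An atomic $\mu$ gives distance $1$, so some regularity is needed. Let $f_\mu$ be the density of the absolutely continuous part of $\mu$ and set $\theta(\mu)=\int\min(f_\mu,1)$. We call $\mu$ \emph{nonsingular} if $\theta(\mu)>0$. For independent $x,x_1,x_2,\dots$ of law $\mu$, put
\[
M_n=\max_{i<j\le n}|x_ix_j|,\qquad \omega_n=n^3\,\P\big(M_n>\sqrt{n^3\log n}\big).
\]

\begin{theorem}\label{th:main}
Let $\mu$ be nonsingular.
\begin{enumerate}
\item[(i)] $\TV(\cW_{n,d}(\mu),\cG_n)\to0$ along every sequence with $d/n^3\to\infty$ if and only if $\sup_n\omega_n<\infty$.
\item[(ii)] $\TV(\cW_{n,d}(\mu),\cW_{n,d}(\gamma))\to0$ along every sequence with $n\to\infty$ and $\liminf d/n^3>0$ if and only if $\omega_n\to0$. In that case
\begin{equation}\label{eq:profile}
\lim_{n\to\infty}\ \sup_{d\ge1}\ \Big|\TV(\cW_{n,d}(\mu),\cG_n)-\erf\Big(\sqrt{\tfrac{n^3}{48d}}\Big)\Big|=0 .
\end{equation}
\end{enumerate}
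\end{theorem}

If $\E|x|^{10/3}<\infty$, a union bound and Markov's inequality give $\omega_n=O(\log^{-5/3}n)$, so \eqref{eq:profile} holds. Conversely, boundedness of $\omega_n$ forces all moments of order less than $10/3$ to be finite (see Section \ref{sec:proofmain}).

Our quantitative result needs no moment beyond the variance. With $\xi=x_1x_2$, define
\[
\beta_d=\big(\E\min(\xi^2,\xi^4/d)\big)^{1/2}.
\]

\begin{theorem}\label{th:quant}
Let $\mu$ be nonsingular. There is a constant $C$, depending only on $\theta(\mu)$, such that for all $n\ge2$ and $d\ge1$,
\[
\TV(\cW_{n,d}(\mu),\cW_{n,d}(\gamma))\le Cn\beta_d,\qquad
\Big|\TV(\cW_{n,d}(\mu),\cG_n)-\erf\Big(\sqrt{\tfrac{n^3}{48d}}\Big)\Big|\le Cn\beta_d .
\]
\end{theorem}

For $2<p\le4$ we have $\beta_d\le \E|x|^p\,d^{-(p-2)/4}$. With a finite fourth moment both errors are therefore $O(n/\sqrt d)$, and $\TV(\cW_{n,d}(\mu),\cG_n)=O(\sqrt{n^3/d})$. For log-concave $\mu$ these constants are universal, since the density is at most $1$ and the fourth moment is universally bounded \cite{LV}.

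The range $d\gg n^2$ cannot be enlarged in general. Suppose that $\E x^3\ne0$ and $\E x^6<\infty$. The statistic $\sum_{j<i}W_{ij}^3$ has mean $\binom n2(\E x^3)^2/\sqrt d$ under $\cW_{n,d}(\mu)$ and mean $0$ under $\cW_{n,d}(\gamma)$. Under both laws its variance is $O(n^2+n^3/d^2)$, because conditioning on the first row gives $\mathrm{Cov}(W_{21}^3,W_{31}^3)=O(d^{-2})$. By Chebyshev's inequality, the distance between the two laws tends to $1$ when $d/n^2\to0$.

\subsection{Related work and ideas of proof}
For Gaussian entries, the threshold $d\asymp n^3$ was found by Bubeck, Ding, Eldan and R\'acz \cite{BDER} and by Jiang and Li \cite{JL}. The profile in \eqref{eq:profile} is the one computed by R\'acz and Richey \cite{RR} for the Gaussian Wishart matrix with its diagonal. Mao and Wee \cite{MW} obtained it for the inner products of points on the sphere. Further Gaussian results include nonasymptotic bounds \cite{Mey}, masked matrices \cite{BBH}, and the regimes below $n^3$ \cite{CW}.

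For other entry laws, the threshold without a logarithm was known in other metrics. Fang and Koike \cite{FK} reached it for smooth test functions with four moments, and in Wasserstein distance with six. Mikulincer \cite{Mik} treated certain log-concave columns in Wasserstein distance. For random signs, Davis \cite{Dav} studied the probability that all inner products vanish in the cubic regime. In total variation, the strongest result we know for non-Gaussian entries is that of \cite{BG}. De and Kunisky \cite{DK} recently proved sharp bounds for tensors with Gaussian entries, and they expect an extension to smooth strongly log-concave laws and to Beta laws. For matrices, Theorem \ref{th:main} covers both classes.

Like \cite{BG}, we reveal one row at a time and apply a chain rule. However, we do not compare with $\cG_n$. Our reference model, suggested by the Bartlett decomposition, has the same conditional correlations as the Wishart matrix. This reduces the cost of a row from $n^2/d$ to $n/d$, provided that we have an equally precise central limit theorem for that row (Section \ref{sec:induction}).

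We prove that theorem in Section \ref{sec:clt} with a localized form of the Bargmann isometry \cite{Bar}. The resulting expression factorizes over the columns of $\mX$. Related descriptions of the $\chi^2$ distance appear in the fixed-dimensional theory of Bobkov, Chistyakov and G\"otze \cite{BCG}.

Columns containing a large entry are then treated as a perturbation of the reference model (Section \ref{sec:large}). In Section \ref{sec:tail} a Lindeberg replacement shows that, at $d\asymp n^3$, the only effect of heavy tails is to create outlying entries. Section \ref{sec:profile} computes the profile.

\section{An induction via the chain rule for the Hellinger distance}\label{sec:induction}
We write $|\cdot|$ for the Euclidean or Hilbert--Schmidt norm, $\|\cdot\|$ for the operator norm, and $[A]$ for the strictly lower triangular part of a matrix $A$. Thus $\cW_{n,d}(\mu)$ is the law of $W=[\mX\mX^\top]/\sqrt d$. The letter $G$ denotes a strictly lower triangular matrix of law $\cG_n$, independent of $\mX$. Constants $C,c>0$ depend only on a lower bound for $\theta$ and may change between lines.

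We often use that a sum $Y$ of independent variables with $|Y_j|\le b_j$ satisfies
\begin{equation}\label{eq:exp}
\E e^Y\le\exp\Big(\E Y+\sum_je^{b_j}\E Y_j^2\Big).
\end{equation}
The Hellinger distance is defined by $h^2(P,P')=\int(\sqrt{dP}-\sqrt{dP'})^2$. Its square is jointly convex and subadditive on products, and $h^2\le 2\TV\le2h$ for probability measures. Simultaneous diagonalization gives
\begin{equation}\label{eq:gauss}
h^2(N(0,\Sigma),N(0,\Sigma'))\le C|\Sigma-\Sigma'|^2\qquad\text{if }\Sigma\succeq I/4 .
\end{equation}
Chain rules of the following kind are known \cite{Jay,FHQR}. We include a proof of the version we need.

\begin{lemma}\label{lem:chain}
Let $(Y_i)_{i\le n}$ be adapted to $(\cF_i)$, and let $K$ be a law on sequences with conditional kernels $K_i$. Put $h_i=h(\mathrm{Law}(Y_i\mid\cF_{i-1}),K_i(\cdot\mid Y_{<i}))$. For any events $\cE_i\in\cF_{i-1}$,
\[
\TV(\mathrm{Law}(Y),K)\le\P\Big(\bigcup_i\cE_i^c\Big)+5\Big(\sum_i\E\one_{\cE_i}h_i^2\Big)^{1/2}.
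\]
\end{lemma}
\begin{proof}
From the first $i$ at which $\cE_i$ fails, continue the sequence with the kernels $K_i$. This reduces the claim to the case where every $\cE_i$ is certain. By convexity we may take $\cF_i=\sigma(Y_{\le i})$.

Let $p_i,k_i$ be the two conditional densities, $r_i=\sqrt{k_i/p_i}(Y_i)$, and $D=\sum\E h_i^2$. Given $\cF_{i-1}$, the variable $r_i-1$ has mean $-h_i^2/2$ and second moment at most $h_i^2$. Moreover
\[
\Big(1-\prod r_i\Big)_+\le\Big|\sum(r_i-1)\Big|+4\sum(r_i-1)^2 .
\]
This is trivial if some $r_i<1/2$, and otherwise it follows from $\log r\ge(r-1)-(r-1)^2$. Hence $\TV=\E(1-\prod r_i^2)_+\le2\sqrt D+9D$. Since $\TV\le1$, the lemma follows.
\end{proof}

For a strictly lower triangular matrix $L$, define
\[
q(L)=[LL^\top]/\sqrt d,\qquad \Phi(L)=L+q(L).
\]
Our reference model $\cB_{n,d}$ is the law of $\Phi(G)$. Column $j$ of $q(L)$ depends only on the earlier columns of $L$, so $\Phi$ is a volume-preserving bijection. The top left block of $\Phi(G)$ is the same model with smaller $n$. Consequently, all distances between $\cW_{n,d}(\mu)$, $\cB_{n,d}$ and $\cG_n$ are nondecreasing in $n$.

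\begin{proposition}\label{pr:profile}
$\big|\TV(\cB_{n,d},\cG_n)-\erf(\sqrt{n^3/(48d)})\big|\le Cn/\sqrt d$.
\end{proposition}

This is proved in Section \ref{sec:profile}. The main work is the comparison with $\cB_{n,d}$, which we first carry out for truncated entries. Throughout, $T=d^{1/4}$.

\begin{proposition}\label{pr:bounded}
Let $\beta\ge T^{-2}$. Let $\nu$ be a nonsingular law on $[-T,T]$ such that $x\sim\nu$ satisfies
\begin{equation}\label{eq:mom}
|\E x|\le\sqrt\beta/T,\qquad|\E x^2-1|\le\beta,\qquad\E x^4\le\beta T^2 .
\end{equation}
Then $\TV(\cW_{n,d}(\nu),\cB_{n,d})\le Cn\beta$.
\end{proposition}

In this section and the next, $\mX$ has entries of law $\nu$. We may assume that $n\beta\le c_0$ for a small constant $c_0$, chosen after all the others. Then $d\ge\beta^{-2}$ is large and $n\le c_0\sqrt d$. For a constant $\kappa\in(0,1)$ fixed in Section \ref{sec:laplace}, let
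\[
Q_0(y)=\sum_je^{16|y_j|},\qquad A=\{y\in\R^n:Q_0(y)\le\kappa/\beta\}.
\]

\begin{lemma}\label{lem:tail}
If $X\in\R^d$ is independent of $\mX$ and has i.i.d.\ entries of law $\nu$ or $\gamma$, then $\P(\mX X/\sqrt d\notin A)\le Cn\beta^2$.
\end{lemma}
\begin{proof}
By Chebyshev's inequality and the Gaussian tail bound, with probability $1-O(\beta^2)$ we have $\max|X_k|\le T$, $|X|^2\le2d$ and $|\sum X_k|\le T^3/\sqrt\beta$. Given such an $X$, the coordinates $S_j$ of $\mX X/\sqrt d$ are independent. Each is a sum of independent terms bounded by $1$, with total second moment at most $4$, and $|\E S_j|\le1$. By \eqref{eq:exp}, $Q_0(S)$ has mean and variance $O(n)$. Chebyshev's inequality finishes the proof.
\end{proof}

Let $\Sigma=\mX\mX^\top/d$. Let $\cE_n$ be the event that $\sum_j|\Sigma_{jj}-1|\le1$ and, for every $j\le n$,
\[
d\sum_{l\ne j}\Sigma_{jl}^2\le1/\beta,\qquad|\Sigma_{jj}-1|\le\sqrt\beta .
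\]
Since $\E(\Sigma_{jj}-1)^2\le2\beta^2$, Lemma \ref{lem:tail} and Markov's inequality give $\P(\cE_n^c)\le Cn\beta$. On $\cE_n$,
\begin{equation}\label{eq:good}
|(\Sigma-I)e_j|^2\le2\beta,\qquad\|\Sigma-I\|\le1/2,\qquad\det\Sigma\le e^{\Tr\Sigma-n}\le e .
\end{equation}

Now add a row to $\mX$. The new row of $W$ is $S=\mX X/\sqrt d$, where $X$ has law $\nu^{\otimes d}$. In the reference model, if the current matrix is $W=\Phi(L)$, the new row has law $N(0,\Sigma^*)$ with
\[
\Sigma^*=(I+L/\sqrt d)(I+L/\sqrt d)^\top .
\]
The off-diagonal entries of $\Sigma^*$ and $\Sigma$ \emph{coincide}, and $\Sigma^*_{jj}=1+|\ell_j|^2/d$, where $\ell_j$ is row $j$ of $L$.

Row $j$ of $W$ equals $(I+L'/\sqrt d)\ell_j$, where $L'$ is the top left block of size $j-1$. On $\cE_n$ it follows by induction that $|\ell_j|^2\le4/\beta$: the bound for the earlier rows gives $\|L'\|^2/d\le4n\beta\le1/4$, and row $j$ of $W$ has squared norm at most $1/\beta$. Thus $|\ell_j|^2/d\le4\beta$, and \eqref{eq:gauss} yields
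\begin{equation}\label{eq:kernel}
\E\one_{\cE_n}h^2(N(0,\Sigma),N(0,\Sigma^*))\le Cn\beta^2 .
\end{equation}
Theorem \ref{th:clt} below gives the same bound for the distance between the law of $S$ given $\mX$ and $N(0,\Sigma)$. Both bounds hold for every smaller number of rows, and the events $\cE_r$ decrease in $r$. Lemma \ref{lem:chain}, with the filtration generated by the rows of $\mX$, then proves Proposition \ref{pr:bounded}.

\section{A high dimensional CLT in Hellinger distance}\label{sec:clt}
\begin{theorem}\label{th:clt}
Under the hypotheses of Proposition \ref{pr:bounded}, if $n\beta\le c_0$ then
\[
\E\one_{\cE_n}h^2\big(\mathrm{Law}(S\mid\mX),N(0,\Sigma)\big)\le Cn\beta^2 .
\]
\end{theorem}

Write $S=\sum_kX_ka_k$, where $a_k$ is column $k$ of $\mX/\sqrt d$. The $a_k$ are independent copies of $a=y/\sqrt d$ with $y\sim\nu^{\otimes n}$. For $z=s+it\in\mathbb C^n$, put
\[
u=\sum_ja_jz_j,\qquad U=Tu,\qquad U_0=\Re U,
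\]
and define $u_k$ from $a_k$ in the same way. Let $\psi(w)=\int e^{wx}d\nu(x)$, so that the conditional Laplace transform of $S$ is $\prod_k\psi(u_k)$.

We will only use real parts in the set $B=\{s:Q_0(s)\le1/\beta\}$. This set lies in the ball of radius $\beta^{-1/2}$, so its volume is at most $\pi^{n/2}e^{1/\beta}$. For $s\in B$, \eqref{eq:exp} gives
\begin{equation}\label{eq:real}
\E U_0^2e^{14|U_0|}\le C(\E\cosh(15U_0)-1)\le CQ_0(s)/T^2 .
\end{equation}

\subsection{From the Hellinger distance to Laplace transforms}\label{sec:laplace}
We first extract a density. By nonsingularity, $\nu\ge c\nu_0$ for a probability measure $\nu_0$ supported on $[-C,C]$ with density at most $C$. For independent $x,x'\sim\nu_0$ and real $\tau$,
\begin{equation}\label{eq:cramer}
\E(1-\cos\tau(x-x'))\ge c\min(\tau^2,1).
\end{equation}
Indeed, for fixed $x'$ and $\tau\neq0$, the points $x\in[-C,C]$ with $\tau(x-x')$ within $\delta\min(|\tau|,1)$ of $2\pi\mathbb Z$ have Lebesgue measure $O(\delta)$. Hence $|\psi(i\tau)|\le1-c\min(\tau^2,1)$, and
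\begin{equation}\label{eq:anti}
\E\min(\langle a,t\rangle^2,1)\ge\tfrac12\Big(1-\prod_j|\psi(it_j/\sqrt d)|\Big)\ge c\min(|t|^2/d,1).
\end{equation}

Realize each $X_k$ by marking $k$ with probability $c$, and drawing $X_k$ from $\nu_0$ when $k$ is marked. Scan the indices $k\le d/2$. Select $k$ if it is marked and $a_k$ is at distance at least $c/\sqrt d$ from the span of the vectors already selected. Apply \eqref{eq:anti} to a vector of length $\sqrt d$ orthogonal to that span. It shows that each step succeeds with probability at least $c$ until $n$ vectors have been selected. The event $F$ that $n$ vectors are selected thus has $\P(F^c)\le e^{-cd}$.

Let $S'=\sum_{k\le d/2}X_ka_k$. Let $f'$ and $f$ be the densities of $\P(S'\in\cdot\,,F\mid\mX)$ and $\P(S\in\cdot\,,F\mid\mX)$. The selected vectors have determinant at least $(c/\sqrt d)^n$ in absolute value, so $f'\le(C\sqrt d)^n$.

Work on $\cE_n$, and let $g$ be the density of $N(0,\Sigma)$. Then
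\begin{equation}\label{eq:split}
h^2(\mathrm{Law}(S\mid\mX),g)\le2\P(F^c\mid\mX)+2\int_{A^c}(f+g)+2\int_A\frac{(f-g)^2}g .
\end{equation}
By Lemma \ref{lem:tail}, the first two terms have expectation $O(n\beta^2)$.

Let $\cL f(z)=\int e^{z\cdot y}f(y)dy$, and let $w(y)$ be the measure of $B$ under $N(\Sigma^{-1}y/2,\Sigma^{-1}/4)$. Plancherel's theorem in $t$, followed by completing the square in $s$, gives
\begin{equation}\label{eq:bargmann}
\int\frac{(f-g)^2}{g}\,w=\frac{\det\Sigma}{\pi^n}\int_B\int_{\R^n}|\cL f(z)-\cL g(z)|^2e^{-2s^\top\Sigma s}\,dt\,ds .
\end{equation}
If $y\in A$, then $|y|^2\le1/\beta$, and \eqref{eq:good} gives
\[
|(\Sigma^{-1}y-y)_j|=|\langle(I-\Sigma)e_j,\Sigma^{-1}y\rangle|\le3 .
\]
So $Q_0$ has mean at most $C\kappa/\beta$ under the Gaussian law defining $w(y)$. We fix $\kappa$ small enough that Markov's inequality gives $w\ge1/2$ on $A$. As $\det\Sigma\le e$, it remains to show that
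\begin{equation}\label{eq:goal}
\pi^{-n}\,\E\one_{\cE_n}\int_B\int_{\R^n}|\cL f-\cL g|^2e^{-2s^\top\Sigma s}\,dt\,ds\le Cn\beta^2 .
\end{equation}

\subsection{Large frequencies}
Let $s\in B$. By Taylor's formula, \eqref{eq:mom} and \eqref{eq:real},
\[
\E\psi(2\Re u)\le1+\frac C{\beta d},\qquad \E\psi(4\Re u)\le1+\frac C{\beta d},\qquad\E(\Re u)^2\le\frac C{\beta d}.
\]
For independent $x,x'\sim\nu$ and fixed $u$, \eqref{eq:cramer} gives
\begin{align*}
|\psi(u)|^2&=\psi(\Re u)^2-\E e^{(x+x')\Re u}\big(1-\cos((x-x')\Im u)\big)\\
&\le\psi(2\Re u)-c\min((\Im u)^2,1)\one\{|\Re u|\le1\}.
\end{align*}
Averaging over $a$ and using \eqref{eq:anti}, we obtain
\begin{equation}\label{eq:decay}
\E|\psi(u)|^2\le\exp\Big(\frac C{\beta d}-c\min(|t|^2/d,1)\Big).
\end{equation}
We now make four reductions in \eqref{eq:goal}. In the first three we bound $e^{-2s^\top\Sigma s}$ by $1$.

First, consider $\cL f$ on $|t|^2>d$. We have $\cL f=\cL f'\prod_{k>d/2}\psi(u_k)$, with independent factors. By Plancherel's theorem,
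\[
\E\int|\cL f'|^2dt\le(C\sqrt d)^n\,\E e^{2\langle s,S'\rangle}\le(C\sqrt d)^ne^{C/\beta}.
\]
By \eqref{eq:decay} the other factors contribute at most $e^{C/\beta-cd}$. Since $n$ and $1/\beta$ are at most $\sqrt d$, the total is $O(e^{-cd})$.

Second, on $|t|^2\le d$ we may replace $\cL f$ by $\prod_k\psi(u_k)$. The mean square error is at most $\E e^{2\langle s,S\rangle}\one_{F^c}\le e^{C/\beta-cd}$, and the domain has volume $e^{O(\sqrt d\log d)}$.

Third, on $C_1/\beta<|t|^2\le d$ we have $\E|\prod_k\psi(u_k)|^2\le e^{C/\beta-c|t|^2}$. For a large enough constant $C_1$ this contributes at most $e^{-1/\beta}$.

Fourth, $|\cL g|^2e^{-2s^\top\Sigma s}\le e^{-|z|^2/2}$ on $\cE_n$. So $\cL g$ also contributes at most $e^{-1/\beta}$ on $|t|^2>C_1/\beta$.

All these errors are $O(\beta^2)$. We are left with the region $\Omega=\{s\in B,\ |t|^2\le C_1/\beta\}$, on which we drop the indicator of $\cE_n$.

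\subsection{Small frequencies}
Set
\[
N=e^{-|u|^2/2},\qquad\Delta=e^{-u^2/2-|u|^2/2}\big(\psi(u)-e^{u^2/2}\big),\qquad P=N+\Delta,
\]
with subscript $k$ when $u$ is replaced by $u_k$. Since $\cL g=\prod_ke^{u_k^2/2}$ and $s^\top\Sigma s=\sum_k(\Re u_k)^2$, the remaining integrand is $\E|\prod_kP_k-\prod_kN_k|^2$. Let
\[
\epsilon_1=d\,\E N\Delta,\qquad\epsilon_2=d\,\E|\Delta|^2,\qquad\Lambda=\max(\E N^2,\E|P|^2).
\]
Write the difference of products as $\sum_kP_1\cdots P_{k-1}\Delta_kN_{k+1}\cdots N_d$ and expand the square. Independence of the columns gives
\begin{equation}\label{eq:tele}
\E\Big|\prod_kP_k-\prod_kN_k\Big|^2\le\Lambda^{d-1}\epsilon_2+\Lambda^{d-2}(|\epsilon_1|+\epsilon_2)^2 .
\end{equation}

\paragraph{Moments of $U$.}
Put $Q=Q_0(s)+|z|^2$ and $\zeta_r=\sum_j|z_j|^r$. On $\Omega$ we have $Q\le C/\beta\le CT^2$ and $\sqrt\beta|z_j|\le C$. By \eqref{eq:mom}, $\E|x|^3\le2\sqrt\beta T$ and $\E|x|^r\le\beta T^{r-2}$ for $r\ge4$. Since $U=\sum_jy_jz_j/T$, we get
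\[
|\E U|\le\frac{\sqrt\beta\,Q}{T^2},\qquad\E|U|^2\le\frac{CQ}{T^2},\qquad|\E U^3|\le\frac{C\sqrt\beta}{T^2}(Q+\zeta_3).
\]
Rosenthal's inequality gives $\E|U|^r\le CT^{-2}(Q+\beta\zeta_r)$ for $4\le r\le7$. For $r=4,5,6$, Young's inequality gives
\[
|U|^re^{2|U_0|}\le C\big(|U|^2+|U|^{r+1}+U_0^2e^{14|U_0|}\big).
\]
Together with \eqref{eq:real}, this shows that
\begin{equation}\label{eq:mr}
m_r:=\E\big(|U|^2+|U|^re^{2|U_0|}\big)\le CT^{-2}(Q+\beta\zeta_{r+1}),\qquad r=4,5,6 .
\end{equation}

\paragraph{Pointwise bounds.}
Define
\[
D(u)=\psi(u)-1-\frac{u^2}2-\frac{u^4}8=\sum_{r\ge1}\frac{c_ru^r}{r!},\qquad H(z)=d\,\E D(u).
\]
Then $|c_r|\le2\sqrt\beta\,T^{r-2}$ for $r=1,3$, and $|c_r|\le3\beta T^{r-2}$ for all other $r$. We use Taylor's formula in the form $|e^w-\sum_{j<r}w^j/j!|\le|w|^re^{|\Re w|}/r!$. The prefactor of $\Delta$ has modulus $e^{-(\Re u)^2}$, which absorbs the growth of the Gaussian remainder. We obtain
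\begin{align*}
T^2|\Delta|&\le C\sqrt\beta\,(|U|+|U|^3e^{|U_0|}),\\
T^2|D|&\le C\sqrt\beta\,(|U|+|U|^3e^{|U_0|})+T^{-2}|U|^4,\\
|N\Delta-D|&\le\tfrac32|u|^2|D|+|u|^6 .
\end{align*}
The last line uses that $-u^2/2-|u|^2$ has real part at most $-(\Re u)^2$ and modulus at most $\frac32|u|^2$. Taking expectations and applying \eqref{eq:mr},
\begin{align}
\epsilon_2&\le C\beta m_6\le C\beta^2(Q+\beta\zeta_7),\label{eq:e2}\\
\Gamma:=\epsilon_2+|\epsilon_1-H|&\le C(\sqrt\beta\,m_5+\beta m_6)\le C\beta^{3/2}(Q+\beta\zeta_6).\label{eq:Gamma}
\end{align}
Expanding $D$ to third order also gives
\[
|H|\le CT^2\big(\sqrt\beta\,|\E U|+\sqrt\beta\,|\E U^3|+\beta m_4\big)\le C\beta(Q+\zeta_3).
\]
Hence $|\epsilon_1|+\epsilon_2\le C+C\beta\zeta_3$ on $\Omega$. Furthermore,
\[
d(\E N^2-1)\le-d\,\E|u|^2+\tfrac12\E|U|^4\le-(1-2\beta)|z|^2+C\le-|z|^2+C .
\]
Since $\E|P|^2=\E N^2+(2\Re\epsilon_1+\epsilon_2)/d$, we conclude that
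\begin{equation}\label{eq:weight}
\Lambda^{d-1}+\Lambda^{d-2}\le C\exp(-|z|^2+C\beta\zeta_3)\qquad\text{on }\Omega .
\end{equation}

\paragraph{Integration.}
Let $\|\cdot\|_p$ refer to the measure $\pi^{-n}e^{-|z|^2}dz$. On $\Omega$ we have $\beta|z_j|^3\le C\sqrt\beta|z_j|^2$. Integrating one coordinate at a time therefore gives $\|\one_\Omega e^{C\beta\zeta_3}\|_2\le(1+C\beta)^n\le C$. By \eqref{eq:tele}, \eqref{eq:weight} and the Cauchy--Schwarz inequality, the contribution of $\Omega$ is at most
\[
C\big(\|\one_\Omega\epsilon_2\|_2+\|\one_\Omega\Gamma\|_4^2+\|H\|_4^2\big).
\]
By \eqref{eq:e2} and \eqref{eq:Gamma}, the first two terms are $O(n\beta^2+n^2\beta^3)=O(n\beta^2)$.

For the last term the pointwise bound is too weak, and we use that $H$ is holomorphic. Its homogeneous part of degree $r$ is $H_r=d\,c_r\E u^r/r!$. For real vectors $a,a'$, the Gaussian integral of $(a\cdot z)^r\overline{(a'\cdot z)^r}$ equals $r!\langle a,a'\rangle^r$. Thus
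\[
\|H_r\|_2^2=d\Big(\frac{c_r}{T^{r-2}}\Big)^2\frac{\E Y^r}{r!},\qquad Y=\sum_j\frac{y_jy_j'}{T^2},
\]
where $y'$ is an independent copy of $y$. The $n$ terms of $Y$ are bounded by $1$, and their first three moments are at most $\beta/d$, $4/d$ and $4\beta/d$. It follows that $\E Y$ and $\E Y^3$ are $O(n\beta/d)$. By \eqref{eq:exp}, for $r\ge2$,
\[
4^r\,\E|Y|^r/r!\le2(\E\cosh 4Y-1)\le Cn/d .
\]
The bounds on $c_r$ now give $\|H_r\|_2^2\le C4^{-r}n\beta^2$ for every $r\ge1$. Gaussian hypercontractivity \cite{Jan} states that $\|p\|_4\le3^{r/2}\|p\|_2$ for polynomials $p$ of degree $r$. Summing over $r$ gives $\|H\|_4^2\le Cn\beta^2$. This proves \eqref{eq:goal}, and with it Theorem \ref{th:clt} and Proposition \ref{pr:bounded}.

\section{Columns with large entries}\label{sec:large}
\subsection{Perturbing the reference model}
\begin{lemma}\label{lem:perturb}
Let $n\le\sqrt d$, $\rho\in[1/2,1]$ and $\alpha\in\R$, and let $E$ be a fixed strictly lower triangular matrix. Then
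\[
\TV\big(\rho G+\alpha q(G)+E,\ \Phi(\rho G+E)\big)^2\le C\Big((\alpha-\rho^2)^2\frac{n^3}d+\frac{|E|^2}{\sqrt d}+\frac nd\Big).
\]
\end{lemma}
\begin{proof}
We may assume that $d$ is large and $|E|^2\le\sqrt d$. The first matrix equals $\Phi(\rho G+E+R)$, where $R$ is the unique fixed point of
\[
R\mapsto\alpha q(G)-q(\rho G+E+R).
\]
By triangularity, $n$ iterations from $0$ reach $R$, and column $j$ of $R$ depends only on the earlier columns of $G$.

We have $|q(L+R)-q(L)|\le(2\|L\|+|R|)|R|/\sqrt d$. The image of $0$ therefore has norm at most
\[
\epsilon_0=|\alpha-\rho^2||q(G)|+(2\|G\|+|E|)|E|/\sqrt d .
\]
If $\epsilon_0\le1$ and $\|G\|\le\sqrt d/8$, the map preserves the ball of radius $2\epsilon_0$, so $|R|\le2\epsilon_0$. Since $\E\|G\|^2\le Cn$ and $\E|q(G)|^2\le n^3/d$, the quantity $\E\min(|R|^2,4)$ is bounded by the right side of the lemma.

Apply Lemma \ref{lem:chain} to the columns of $\rho G+R$. Take as $j$th event that the first $j$ columns of $R$ have total norm at most $2$. Since $h(N(r,\rho^2I),N(0,\rho^2I))\le|r|$, we get $\TV(\rho G+R,\rho G)^2\le C\,\E\min(|R|^2,4)$. Finally, apply the map $L\mapsto\Phi(L+E)$ to both matrices.
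\end{proof}

From now on $\mX$ has entries of law $\mu$. Fix $\tau>0$, $\sigma^2\in[3/4,1]$ and $\rho\in[1/2,1]$. Call an entry \emph{large} if its absolute value exceeds $\tau$. Call a column \emph{heavy} if it contains a large entry, and \emph{light} otherwise. Let $m$ be the number of heavy columns and $E$ their contribution to $W$. Let $\nu$ be the law of $x/\sigma$ given $|x|\le\tau$.

Given the heavy columns,
\[
W=\rho_mW'+E,\qquad W'\sim\cW_{n,d-m}(\nu),\qquad\rho_m=\sigma^2\sqrt{1-m/d}.
\]
Suppose that Proposition \ref{pr:bounded} applies to $\nu$, with parameter $\beta'$, for every number of columns in $[d/2,d]$. When $m\le d/2$ it lets us replace $W$ by $\rho_mG+\sigma^2q(G)+E$. Lemma \ref{lem:perturb} replaces this by $\Phi(\rho_mG+E)$, and \eqref{eq:gauss} then replaces $\rho_m$ by $\rho$. For $n\le\sqrt d$ we obtain
\begin{equation}\label{eq:reduce}
\begin{split}
\TV(\cW_{n,d}(\mu),\cB_{n,d})\le{}&\TV(\rho G+E,G)+C\big(n\beta'+\P(m>d/2)+n\E|\rho_m-\rho|\big)\\
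&+C\Big(\frac{n^3}d\,\E(\sigma^2-\rho_m^2)^2+\frac{\E|E|^2}{\sqrt d}+\frac nd\Big)^{1/2}.
\end{split}
\end{equation}

\subsection{Proof of Theorem \ref{th:quant}}
We need one estimate for Gaussian mixtures.

\begin{lemma}\label{lem:mix}
Let $v=\sum_kv_k$ be a sum of independent random vectors, and suppose that $\Lambda=\sum_k\E v_kv_k^\top$ has trace at most $2$. If $g$ is an independent standard Gaussian vector, then
\[
h^2(g+v,g)\le C\Big(|\E v|^2+|\Lambda|^2+\sum_k\E\min(|v_k|^4,1)\Big).
\]
\end{lemma}
\begin{proof}
Call the bracket $\delta$. We may assume $\delta\le1$. Let $v'=\sum_kv_k\one\{|v_k|\le1\}$ and $v''=v'-\E v'$. Then $\P(v\ne v')\le\delta$, $|\E v'|\le3$ and $\E|v''|^2\le2$. Expanding the square gives
\[
\Var|v''|^2\le16\sum_k\E\min(|v_k|^4,1)+2|\Lambda|^2 .
\]
Thus $\P(|v|>5)\le C\delta$, and we may replace $v$ by $\bar v=v\one\{|v|\le5\}$. With $\bar v'$ an independent copy of $\bar v$,
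\[
h^2(g+\bar v,g)\le\chi^2(g+\bar v\,\|\,g)=\E e^{\langle\bar v,\bar v'\rangle}-1\le|\E\bar v|^2+C|\E\bar v\bar v^\top|^2 .
\]
To finish, use $|\E\bar v|^2\le2|\E v|^2+2\P(|v|>5)\E|v|^2$ and $\E\bar v\bar v^\top\preceq\Lambda+\E v\,\E v^\top$.
\end{proof}

Write $\beta=\beta_d$. The inequalities $\min(1,bb')\ge\min(1,b)\min(1,b')$ and $\min(b,b^2)\ge b-1/4$ for $b,b'\ge0$ give
\begin{equation}\label{eq:beta}
\E\min(x^2,x^4/T^2)\le\beta,\qquad\E\min(x^2,x^4/d)\le\tfrac43\beta^2,\qquad\beta^2\ge\tfrac3{4d}.
\end{equation}
We claim that $\TV(\cW_{n,d}(\mu),\cB_{n,d})\le Cn\beta$. The theorem follows from this claim, its Gaussian case, and Proposition \ref{pr:profile}, since $\beta_d(\gamma)\le3/\sqrt d\le4\beta$. In proving the claim we may assume that $n\beta$ is small.

Take $\tau=T/2$ and $\sigma=\rho=1$. By \eqref{eq:beta},
\[
\P(|x|>\tau)\le\frac{16\beta}{T^2},\qquad\E|x|\one\{|x|>\tau\}\le\frac{8\beta}T,\qquad\E x^2\one\{|x|>\tau\}\le4\beta,
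\]
and $\E x^4\one\{|x|\le\tau\}\le\beta T^2$. So \eqref{eq:reduce} holds with $\beta'=C\beta$ and $\theta(\nu)\ge\theta(\mu)/2$. Also $\E m\le Cn\beta T^2\le Cn\beta^2d$.

Each entry of $E$ has second moment at most
\[
\E\xi^2\one_{\rm heavy}+d(\E\xi\one_{\rm light})^2\le C\beta .
\]
Hence all terms of \eqref{eq:reduce} after the first are $O(n\beta)$. It remains to prove that $\TV(G+E,G)\le Cn\beta$.

Outside an event of probability $O(n^2\beta^2)$, no column has two large entries and no entry exceeds $\sqrt d$ in absolute value. We discard this event by setting $E=0$ on it. Let $\cF_0$ record the positions and values of the large entries. For a heavy column $k$, let $b_k$ be its large entry and $i(k)$ the row of that entry. Let $V$ be the $n\times n$ matrix whose row $j$ is
\[
\sum_{k\text{ heavy},\ i(k)\ne j}\mX_{jk}a_{jk},\qquad
a_{jk}=\frac{b_ke_{i(k)}+y_{jk}}{\sqrt d},\qquad y_{jk}=\sum_{l<j,\ l\ne i(k)}\mX_{lk}e_l .
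\]
Then $E=[V+V^\top]$. Realize $G$ as $[\widetilde G+\widetilde G^\top]/\sqrt2$, where $\widetilde G$ has $n^2$ independent standard Gaussian entries. It suffices to compare $\widetilde G+\sqrt2V$ with $\widetilde G$.

We use Lemma \ref{lem:chain}, letting $\cF_j$ add the first $j$ rows of $\mX$ and $\widetilde G$ to $\cF_0$. Given $\cF_{j-1}$, the vectors $a_{jk}$ are fixed and their coefficients are i.i.d.\ with law $\nu$. Put $\Lambda_j=\sum_ka_{jk}a_{jk}^\top$, and take $\{\Tr\Lambda_j\le1\}$ as the $j$th event. Every trace is bounded by $|\mX_{\rm heavy}|^2/d$, where $\mX_{\rm heavy}$ consists of the heavy columns, and this has mean $O(n\beta)$. So all these events hold with probability $1-O(n\beta)$.

We bound the expectations of the three terms of Lemma \ref{lem:mix} for row $j$ of $\sqrt2V$. Below, $\E_\nu$ denotes a moment of $\nu$. Given $\cF_0$, we have $\E|y_{jk}|^4\le Cd$, and $\E\langle y_{jk},y_{jk'}\rangle^2\le Cn$ for $k\ne k'$.

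The squared mean is at most $2(\E_\nu x)^2m\Tr\Lambda_j\le C\beta^2m/T^2$, which has expectation $O(n\beta^3)$.

For the covariance, $\Lambda_j\preceq2\Lambda'+2\Lambda''$. Here $\Lambda'$ is diagonal with entries $d^{-1}\sum_k\mX_{ik}^2\one\{\tau<|\mX_{ik}|\le\sqrt d\}$, and $\Lambda''=d^{-1}\sum_ky_{jk}y_{jk}^\top$. By \eqref{eq:beta}, $\E|\Lambda'|^2\le Cn\beta^2$. Moreover
\[
\E|\Lambda''|^2\le Cd^{-2}\big(d\,\E m+n\,\E m(m-1)\big)\le Cn\beta^2 .
\]

The last term has expectation at most
\[
Cnd\,\E\min(\xi^4/d^2,1)+Cd^{-1}\,\E_\nu x^4\,\E m\le Cn\beta^2 .
\]
Summing over $j$ in Lemma \ref{lem:chain} gives $\TV(G+E,G)\le Cn\beta$. This proves Theorem \ref{th:quant}.

\section{The exact tail condition}\label{sec:tail}
\subsection{Heavy tails at the critical scale}
In this section $o(\cdot)$ and $O(\cdot)$ may depend on $\mu$ and on the bounds for $d/n^3$. Set $\epsilon=10^{-3}$.

\begin{proposition}\label{pr:critical}
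Let $\mu$ be nonsingular with $\P(|x|>t)\le t^{-10/3+o(1)}$. Let $n\to\infty$ with $d\asymp n^3$, and put $\eta=d\,\P(M_n>\epsilon\sqrt{d\log d})$. Then
\[
\TV(\cW_{n,d}(\mu),\cB_{n,d})\le C\sqrt\eta+o(1).
\]
\end{proposition}
\begin{proof}
We may assume $\eta\le1$. Take $\tau=n^{3/5}$, and let $\bar x$ and $\sigma^2$ be the first two moments of $x$ given $|x|\le\tau$. Let $p$ be the probability that a column is heavy, and take $\rho^2=\sigma^4(1-p)$. The tail bound gives
\[
p\le n^{-1+o(1)},\quad 0\le1-\sigma^2\le n^{-4/5+o(1)},\quad|\bar x|\le n^{-7/5+o(1)},\quad\E_\nu x^4\le n^{2/5+o(1)} .
\]
Thus \eqref{eq:reduce} applies with $\beta'=n^{-21/20}$. We have $n\E|\rho_m-\rho|=O(n/\sqrt d)$ and
\[
\E|E|^2\le n^2(1-\rho^2+d\bar x^4)=o(\sqrt d).
\]
So only the term $\TV(\rho G+E,G)$ remains.

Let $\ell=\epsilon\sqrt{\log d}$. Call a column $(x_1,\dots,x_n)$ \emph{tame} if the following hold, and \emph{wild} otherwise:
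\begin{itemize}
\item $M_n\le\ell\sqrt d$ and $\max|x_i|\le n^{1.21}$;
\item at most two coordinates exceed $n^{0.7}$ in absolute value;
\item $\sum_ix_i^2\one\{|x_i|\le n^{0.7}\}\le\sqrt d$.
\end{itemize}
Union bounds and Bernstein's inequality give $\P(\text{wild})\le(\eta+o(1))/d$.

Let $Y=(x_ix_j)_{j<i}$ and $V=Y\one\{\text{heavy and tame}\}/(\rho\sqrt d)$. Let $N$ be a centered Gaussian vector with covariance $\delta I$, where $\delta=(1-\rho^2)/(\rho^2d)$. Adding $d$ independent copies of $N$ to $G$ gives the law of $G/\rho$. Replacing the columns one at a time, we find
\[
\TV(\rho G+E,G)\le\eta+o(1)+d\,\TV(G+V,G+N).
\]
The Hermite expansion of the two likelihood ratios with respect to $G$ gives
\begin{equation}\label{eq:hermite}
4d^2\,\TV(G+V,G+N)^2\le d^2\sum_{r\ge1}\frac1{r!}\big|\E V^{\otimes r}-\E N^{\otimes r}\big|^2 .
\end{equation}
Primes will denote independent copies. With $\zeta_i=x_ix_i'$, the sum $\langle Y,Y'\rangle=\sum_i\zeta_i\sum_{j<i}\zeta_j$ is a martingale sum. Two applications of Burkholder's inequality give $\|\langle Y,Y'\rangle\|_{16/5}=O(n)$.

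\emph{The term $r=1$.} The coordinates of $Y$ are centered and orthonormal. By Bessel's inequality, this term is at most
\[
Cd\big(|\E Y\one_{\rm light}|^2+\P(\text{wild})\big)\le Cdn^2\bar x^4+C\eta+o(1)=C\eta+o(1).
\]

\emph{The term $r=2$.} Since $\E YY^\top=I$,
\[
\rho^2d\,(\E VV^\top-\delta I)=\big(\rho^2I-\E YY^\top\one_{\rm light}\big)-\E YY^\top\one_{\rm heavy,\,wild}.
\]
The first matrix has zero diagonal and squared norm $O(n^3\bar x^4+n^4\bar x^8)=o(1)$. By H\"older's inequality, the second has squared norm at most
\[
\E\langle Y,Y'\rangle^2\one_{\rm wild}\one_{{\rm wild}'}=O(n^2d^{-3/4})=o(1).
\]

\emph{The terms $r\ge3$.} The moments of $N$ contribute $O(d^2n^4\delta^4)=o(1)$. Let $Z=\langle V,V'\rangle$, which vanishes unless both columns are heavy. By H\"older's inequality, the moments of $V$ contribute at most
\begin{equation}\label{eq:holder}
2d^2\,\E|Z|^3e^{|Z|}\le2d^2\|Z\|_{16/5}^3\,p^{1/16}\,\|e^{|Z|}\|_{32}\le n^{-1/16+o(1)}\|e^{|Z|}\|_{32}.
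\end{equation}
To bound the last norm, define
\[
\Xi_i=\one\{|\zeta_i|\le n^{2.42}\}\sum_{j\ne i}\frac{\zeta_i\zeta_j}d\one\{|\zeta_i\zeta_j|\le\ell^2d\},\qquad\Xi=\max_i|\Xi_i| .
\]
Given $\zeta_i$, the variable $\Xi_i$ is a sum of independent terms bounded by $\ell^2$. Their total second moment is $O(n^{-0.16})$, and so is the mean of $\Xi_i$, because $\E\zeta_j=0$. As $e^{1000\ell^2}=O(n^{0.003})$, inequality \eqref{eq:exp} gives $\E e^{1000\Xi}=O(n)$.

Suppose both columns are tame. Let $J$ be the set of at most four indices at which either column exceeds $n^{0.7}$ in absolute value. Then
\[
\langle Y,Y'\rangle=\sum_{i\in J}\zeta_i\sum_{j\ne i}\zeta_j-\sum_{j<i;\ i,j\in J}\zeta_i\zeta_j+\sum_{j<i;\ i,j\notin J}\zeta_i\zeta_j .
\]
The three sums are bounded in absolute value by $4d\,\Xi$, $6\ell^2d$ and $d$, the last by the Cauchy--Schwarz inequality. Since $\rho\to1$, we get $|Z|\le5\Xi+8\ell^2+2$ for large $n$. Hence $\|e^{|Z|}\|_{32}=O(n^{1/100})$, and \eqref{eq:holder} tends to $0$. The right side of \eqref{eq:hermite} is therefore at most $C\eta+o(1)$.
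\end{proof}

\subsection{Proof of Theorem \ref{th:main}}\label{sec:proofmain}
For $2\le k\le l$ we have
\begin{equation}\label{eq:blocks}
\P(M_l>t)\le C(l/k)^2\,\P(M_k>t),\qquad\P(M_k>t)\le4(k/l)\,\P(M_l>t),
\end{equation}
the second inequality being valid when $\P(M_l>t)\le1/2$. The first follows by covering all pairs with sets of size $k$. The second follows by considering $\lfloor l/k\rfloor$ disjoint such sets.

\paragraph{Sufficiency.}
Suppose that $\omega_n$ is bounded, and let $t_n=(n^3\log n)^{1/4}$. Then
\[
\omega_n/n^3\ge c\min\big(1,n^2\P(|x|>t_n)^2\big).
\]
Hence $\P(|x|>t_n)=O(n^{-5/2})$, and so $\P(|x|>t)\le t^{-10/3+o(1)}$.

Fix $K>0$, let $d\to\infty$, and take $n=\lfloor Kd^{1/3}\rfloor$. Let $N$ be the largest integer with $N^3\log N\le\epsilon^2d\log d$, so that $N^3\sim3\epsilon^2d$. By \eqref{eq:blocks}, $\eta\le C(K+K^2)\omega_N$. Proposition \ref{pr:critical} and monotonicity in $n$ give
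\begin{equation}\label{eq:final}
\sup_{n\le Kd^{1/3}}\TV(\cW_{n,d}(\mu),\cB_{n,d})\le C\sqrt{(K+K^2)\omega_N}+o(1).
\end{equation}
Letting $K\to0$ and using Proposition \ref{pr:profile} proves sufficiency in (i). If $\omega_n\to0$, the right side of \eqref{eq:final} tends to $0$ for every $K$. This also applies to $\gamma$, which proves sufficiency in (ii).

It is enough to check \eqref{eq:profile} along subsequences. When $\liminf d/n^3>0$ it follows from \eqref{eq:final} and Proposition \ref{pr:profile}. When $d/n^3\to0$ and $d\to\infty$, pass to the block of size $\lfloor Kd^{1/3}\rfloor$ and then let $K\to\infty$; the distance tends to $1$. When $d$ is bounded, eventually $nd<\binom n2$. Then $W$ is a polynomial image of a space of smaller dimension, and the distance equals $1$.

\paragraph{Necessity.}
Let $r\ge2$ and $p=\P(M_n>2r\sqrt d)$. We claim that
\begin{equation}\label{eq:outlier}
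\P\big(\max|W_{ij}|>r\big)\ge\tfrac14\min(dp,1/2).
\end{equation}
Condition on column $k$ containing a product that exceeds $2r\sqrt d$ in absolute value, and choose such a pair $(i,j)$ from that column alone. The other columns contribute to $W_{ij}$ an independent term with second moment at most $1$. Therefore, with probability at least $p(1-(k-1)p-r^{-2})$, column $k$ is the first column with such a product and $|W_{ij}|>r$. These events are disjoint. Summing over $k\le\min(d,\lceil1/(2p)\rceil)$ proves \eqref{eq:outlier}.

Now take $d=\lfloor N^3/100\rfloor$ and $r=5\sqrt{\log N}$, so that $2r\sqrt d\le\sqrt{N^3\log N}$. For $n\le N$, a union bound shows that $\P(\max|W_{ij}|>r)\to0$ under both $\cG_n$ and $\cW_{n,d}(\gamma)$.

If $\omega_N$ stays away from $0$ along a subsequence, take $n=N$. Then \eqref{eq:outlier} shows that the convergence in (ii) fails. If $\omega_N\to\infty$ along a subsequence, take $n=\lceil N\max(\omega_N^{-1/2},N^{-1/2})\rceil$. Then $d/n^3\to\infty$, while $dp\ge c$ by \eqref{eq:blocks}. So the convergence in (i) fails.

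\section{Proof of Proposition \ref{pr:profile}}\label{sec:profile}
We may assume $n\le\sqrt d$. We may also assume $n\ge3$, since $\cB_{2,d}=\cG_2$. As $\Phi$ preserves volume, the log-likelihood ratio of $\cB_{n,d}$ with respect to $\cG_n$, evaluated at $\Phi(G)$, equals
\[
\tfrac12|\Phi(G)|^2-\tfrac12|G|^2=F+\tfrac12|q(G)|^2,\qquad F=\frac1{\sqrt d}\sum_{k<j<i}G_{ij}G_{ik}G_{jk}.
\]
Thus $\TV(\cB_{n,d},\cG_n)=\E\varphi(F+|q(G)|^2/2)$, where $\varphi(x)=(1-e^{-x})_+$ is $1$-Lipschitz.

Both $\E F^2$ and $\E|q(G)|^2$ equal $v=\binom n3/d$. With $\bar G=G+G^\top$ we have $|\nabla F|^2=|[\bar G^2]|^2/d$. The Gaussian Poincar\'e inequality gives
\[
\Var|q(G)|^2+\Var|\nabla F|^2\le\frac C{d^2}\,\E\|G\|^2\big(|[GG^\top]|^2+|[\bar G^2]|^2\big)\le\frac{Cn^4}{d^2}.
\]
Here we used $\E\|G\|^4\le Cn^2$ and the fact that the entries of $[GG^\top]$ and $[\bar G^2]$ have fourth moments $O(n^2)$.

An element $F$ of the third Wiener chaos with variance $v$ is within Wasserstein distance $(\Var(|\nabla F|^2/3)/v)^{1/2}$ of $N(0,v)$ \cite[Chapter 5]{NP}. Here that bound is $O(\sqrt{n/d})$. Up to an error $O(\sqrt{n/d}+n^2/d)$, the distance therefore equals, for $g\sim\gamma$,
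\[
\E\varphi(\sqrt v\,g+v/2)=\TV\big(N(\sqrt v,1),N(0,1)\big)=\erf(\sqrt{v/8}).
\]
Replacing $\binom n3$ by $n^3/6$ costs a further $O(\sqrt{n/d})$, which completes the proof.

\section{Open problems}
The tail conditions in Theorem \ref{th:main} are exact, but we do not claim that nonsingularity is necessary. A necessary condition in (i) is that some convolution power of the law of $x_1x_2$ be nonsingular. We do not know whether it can replace our assumption.

As in \cite{BG}, the diagonal has been removed. Restoring it should require more moments, since a single entry much larger than $d^{1/4}$ is visible there. Our estimates also concern total variation only. It would be interesting to have the analogue of Theorem \ref{th:quant} in relative entropy for sufficiently regular laws.

The obstruction to universality below $d\asymp n^2$ comes from the third moment. A count of cumulants suggests that, for laws with enough moments, $d\gg n^{3/2}$ suffices when $\E x^3=0$, and $d\gg n$ suffices when the first four moments are Gaussian. Our reference model is not accurate enough to reach those regimes.

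\begin{thebibliography}{99}
\bibitem{Bar} V. Bargmann. On a Hilbert space of analytic functions and an associated integral transform, Part I. \emph{Comm. Pure Appl. Math.} 14, 1961.
\bibitem{BCG} S. Bobkov, G. Chistyakov and F. G\"otze. R\'enyi divergence and the central limit theorem. \emph{Ann. Probab.} 47, 2019.
\bibitem{BBH} M. Brennan, G. Bresler and B. Huang. De Finetti-style results for Wishart matrices: combinatorial structure and phase transitions. arXiv:2103.14011.
\bibitem{BDER} S. Bubeck, J. Ding, R. Eldan and M. R\'acz. Testing for high-dimensional geometry in random graphs. \emph{Random Structures Algorithms} 49, 2016.
\bibitem{BG} S. Bubeck and S. Ganguly. Entropic CLT and phase transition in high-dimensional Wishart matrices. \emph{Int. Math. Res. Not.} 2018; arXiv:1509.03258.
\bibitem{CW} D. Ch\'etelat and M. Wells. The middle-scale asymptotics of Wishart matrices. \emph{Ann. Statist.} 47, 2019.
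\bibitem{Dav} D. Davis. Counting partial Hadamard matrices in the cubic regime. arXiv:2603.30013.
\bibitem{DK} D. De and D. Kunisky. Statistical-to-computational gaps in central limit theorems for high-dimensional tensors. arXiv:2611.15803.
\bibitem{FK} X. Fang and Y. Koike. New error bounds in multivariate normal approximations via exchangeable pairs with applications to Wishart matrices and fourth moment theorems. \emph{Ann. Appl. Probab.} 32, 2022.
\bibitem{FHQR} D. Foster, Y. Han, J. Qian and A. Rakhlin. Online estimation via offline estimation: an information-theoretic framework. \emph{NeurIPS}, 2024.
\bibitem{Jan} S. Janson. \emph{Gaussian Hilbert Spaces}. Cambridge University Press, 1997.
\bibitem{Jay} T. S. Jayram. Hellinger strikes back: a note on the multi-party information complexity of AND. \emph{APPROX--RANDOM}, 2009.
\bibitem{JL} T. Jiang and D. Li. Approximation of rectangular beta-Laguerre ensembles and large deviations. \emph{J. Theoret. Probab.} 28, 2015.
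\bibitem{LV} L. Lov\'asz and S. Vempala. The geometry of logconcave functions and sampling algorithms. \emph{Random Structures Algorithms} 30, 2007.
\bibitem{MW} C. Mao and T. L. H. Wee. Optimal detection of geometry in random graphs and kernel matrices at critical thresholds. arXiv:2610.15272.
\bibitem{Mey} R. A. Meyer. A non-asymptotic bound on the TV distance between a Wishart matrix and an appropriately scaled GOE matrix. arXiv:2606.16018.
\bibitem{Mik} D. Mikulincer. A CLT in Stein's distance for generalized Wishart matrices and higher-order tensors. \emph{Int. Math. Res. Not.} 2022.
\bibitem{NP} I. Nourdin and G. Peccati. \emph{Normal Approximations with Malliavin Calculus}. Cambridge University Press, 2012.
\bibitem{RR} M. R\'acz and J. Richey. A smooth transition from Wishart to GOE. \emph{J. Theoret. Probab.} 32, 2019.
\end{thebibliography}
\end{document}
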